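\documentclass{article}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}

\title{Type IIB supergravity over conformally compact manifolds}
\author{Claude}
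\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the Dirichlet problem at infinity for the ten-dimensional bosonic equations of type IIB supergravity near Euclidean $AdS_5\times S^5$. The prescribed data are a conformal class near the round one, a slightly varying axion--dilaton, and small, otherwise arbitrary sources for all the relevant bosonic Kaluza--Klein modes, including those at the Breitenlohner--Freedman bound. No symmetry or truncation is assumed. The same result holds over every nondegenerate Poincar\'e--Einstein five-manifold whose conformal infinity has nonnegative Yamabe invariant.
\end{abstract}

\section{Introduction}

A bosonic configuration of \emph{type IIB supergravity} on an oriented ten-manifold consists of a metric $G$, a $5$-form $F$, a pair of $3$-forms $H=(H^1,H^2)$, and a function $\cM$ with values in symmetric $2\times2$ matrices of determinant one, called the \emph{axion--dilaton}. In Euclidean signature, the field equations of \cite{Schwarz} read
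\begin{equation}\label{eq:IIB}
\begin{gathered}
\star F=iF,\qquad dF=H^1\wedge H^2,\qquad dH=0,\\
d(\cM\star H)=-iF\wedge\epsilon H,\qquad \divg J=(Q\cM)_0,\\
\Ric_G=T:=\tfrac14F\cdot F+\tfrac12\cM_{jk}\left(H^j\cdot H^k-\tfrac14Q^{jk}G\right)+\tfrac14\tr(J\otimes J).
\end{gathered}
\end{equation}
Here $\epsilon H=(H^2,-H^1)$, $J=\cM^{-1}d\cM$, $Q^{jk}=\langle H^j,H^k\rangle$, the subscript $0$ denotes the trace-free part, and $(\alpha\cdot\beta)(\xi,\zeta)=\langle\iota_\xi\alpha,\iota_\zeta\beta\rangle$. The first equation has no nonzero real solutions, so all the fields are complex valued and all the pairings are complex bilinear. Our metrics will be uniformly close to a Riemannian one.

Let $(M^5,g)$ be a \emph{Poincar\'e--Einstein} manifold, that is, a conformally compact manifold with $\Ric_g=-4g$. Then $M\times S^5$ carries the \emph{Freund--Rubin solution}
\begin{equation}\label{eq:FR}
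G_0=g+g_{S},\qquad F_0=4(\vol_S+i\,\vol_M),\qquad H=0,\qquad\cM=1,
\end{equation}
where $g_S$ is the unit round metric. For hyperbolic space this is Euclidean $AdS_5\times S^5$, the basic example of the AdS/CFT correspondence \cite{Maldacena}. In the formulation of Gubser, Klebanov and Polyakov \cite{GKP} and of Witten \cite{Witten}, the correspondence rests on a boundary value problem: sources for the operators of the boundary theory are asymptotic data for \eqref{eq:IIB}, and small data are expected to determine a solution.

For the Einstein equation alone, this is the theorem of Graham and Lee \cite{GL}, extended to nondegenerate backgrounds by Biquard \cite{Biquard} and Lee \cite{LeeFredholm}. Finitely many matter fields were added in \cite{CDK,deLima}. For eleven-dimensional supergravity near $\mathbb{H}^7\times S^4$, Zhu \cite{Zhu} parametrized solutions by boundary data, building on Kantor's thesis \cite{Kantor}. For type IIB, the linearized spectrum was computed by Kim, Romans and van Nieuwenhuizen \cite{KRvN}, and nonlinear expansions near infinity were studied by Skenderis and Taylor \cite{ST}. Exact solutions can be lifted from five-dimensional gauged supergravity \cite{BHS}, but that truncation omits some of the relevant modes. To our knowledge, no general existence theorem was available for the boundary value problem on $AdS_5\times S^5$ itself.

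The purpose of this paper is to prove one. The boundary data $\gamma$ are smooth fields on $X=\partial\overline M$, listed below with the corresponding representation of $SO(6)$ and the dimension of the dual operator.
\begin{center}
\begin{tabular}{llll}
\hline
datum & read off from & representation & dimension\\
\hline
functions $\alpha_2$ & $G$ along $S^5$ & $\mathbf{20}'$ & $2$\\
functions $\alpha_3$ & $G$ along $S^5$ & $\mathbf{50}$ & $3$\\
$1$-forms $\theta$ & mixed part of $G$ & $\mathbf{15}$ & $3$\\
functions $\beta$ & potential of $H$ along $S^5$ & $\mathbf{10}\oplus\overline{\mathbf{10}}$ & $3$\\
$2$-forms $\omega$ & potential of $H$ along $X$ & $\mathbf{6}$ & $3$\\
functions $s_0$ & $\log\cM$ & $\mathbf{1}\oplus\mathbf{1}$ & $4$\\
\hline
\end{tabular}
\end{center}
The first five rows are all the relevant bosonic modes in \cite{KRvN}. Here is the main result; the function spaces and the meaning of uniqueness are given in Theorem \ref{thm:main}.

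\begin{thm*}
Let $(M^5,g)$ be an oriented Poincar\'e--Einstein manifold whose conformal infinity has nonnegative Yamabe invariant. Suppose that, for every integer $k\geq0$, the operator
\[
\Delta_L+8+k(k+4)
\]
has no $L^2$ kernel on trace-free symmetric $2$-tensors, where $\Delta_L$ is the Lichnerowicz Laplacian. Then every sufficiently small $\gamma$ is the boundary value of a smooth solution of \eqref{eq:IIB} on $M\times S^5$. The solution is locally unique in harmonic gauge, and depends holomorphically on $\gamma$.
\end{thm*}

\begin{cor*}
Every conformal class on $S^4$ close to the round one, together with any sufficiently small $\gamma$, is the boundary value of a smooth solution of \eqref{eq:IIB} on $\mathbb{B}^5\times S^5$.
\end{cor*}

We do not prescribe irrelevant sources, nor marginal ones other than the conformal class and the axion--dilaton. These are not expected, in general, to be compatible with the asymptotics \eqref{eq:FR}.

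As in \cite{GL,Zhu}, the proof fixes a gauge, inverts the linearization, and corrects an approximate solution. Three features of type IIB need separate treatment. First, the modes sourced by $\alpha_2$ saturate the Breitenlohner--Freedman bound \cite{BF}. They have a double indicial root, so the usual interval of Fredholm weights is empty. We invert the linearization with a loss of decay, using the Yamabe hypothesis, and recover the loss from the nonlinear terms. Second, the forms obey nonlinear Bianchi identities and a self-duality constraint. We solve the Bianchi identities exactly by Hodge theory along $S^5$, so that no gauge condition has to be propagated for the forms. Third, the sources decay too slowly for the usual proof that the harmonic gauge condition propagates. We show that only one spherical harmonic is affected, and remove it by a normalization.

Section \ref{sec:background} collects the results we need on Laplace-type operators. In Section \ref{sec:IIB} we set up the equations, invert their linearization, construct approximate solutions, and prove the theorem and its corollary.

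\section{Geometric and analytic background}\label{sec:background}

\subsection{Poincar\'e--Einstein manifolds}

Throughout, $\overline M$ is a compact, connected, oriented five-manifold with boundary $X$ and interior $M$, and $g$ is a $C^2$ conformally compact metric with $\Ric_g=-4g$ and smooth conformal infinity $[g_0]$. By \cite{CDLS}, in a suitable collar
\begin{equation}\label{eq:collar}
g=\rho^{-2}(d\rho^2+g_\rho),\qquad g_\rho=g_0+O(\rho^2),
\end{equation}
where $g_\rho$ is polyhomogeneous and of class $C^{3,\alpha}$. We extend $\rho$ to a positive function on $M$, and fix a cutoff $\chi(\rho)$ supported in the collar and equal to $1$ near $X$. The metric $g$ has bounded geometry.

We write $\Delta_M$ for the Lichnerowicz Laplacian of $g$ on tensors of any type. On forms it is $dd^*+d^*d$. Put $\lambda_k=k(k+4)$.

\begin{assumption}\label{ass}
The Yamabe invariant of $[g_0]$ is nonnegative, and $g$ is \emph{nondegenerate}: for every $k\ge0$, the operator $\Delta_M+8+\lambda_k$ has no $L^2$ kernel on trace-free symmetric $2$-tensors.
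\end{assumption}

This assumption is in force until the end of the proof of Theorem \ref{thm:main}. Its first half has two known consequences.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item (Lee \cite{LeeSpectrum}, Theorem A and its proof) The spectrum of $\Delta_M$ on functions is $[4,\infty)$. There is a positive function $\psi$, comparable to $\rho^{-1}$, with $\Delta_M\psi=-5\psi$ and $|d\psi|\leq\psi$.
\item (Witten--Yau \cite{WY}, Cai--Galloway \cite{CG}) We have $H^1(\overline M,X)\cong H_4(\overline M)=0$. Hence, by Mazzeo \cite{Mazzeo}, there are no nonzero $L^2$ harmonic $1$-forms.
\end{enumerate}
\end{thm}

\subsection{Function spaces and spherical harmonics}

Let $Z=M\times S^5$, oriented by $\vol_M\wedge\vol_S$. We denote by $\cS^j_\delta$ the Banach space of complex tensors on $Z$, of a given type, with finite norm
\[
\sup_{x\in M}\rho(x)^{-\delta}\|u\|_{W^{j,2}(B_1(x)\times S^5)},
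\]
computed with $G_0$. We call $\delta$ the \emph{weight}, and use the same notation on $M$. For $j\geq6$, multiplication $\cS^j_\delta\times\cS^j_{\delta'}\to\cS^j_{\delta+\delta'}$ is bounded.

The Lichnerowicz Laplacian of $G_0$ splits as $\Delta=\Delta_M+\Delta_S$. The operator $\Delta_S$ is the Casimir of $SO(6)$, so its spectral projections have norm at most one on $\cS^j_\delta$ and commute with every $SO(6)$-equivariant linear operator. We will use the following facts about $S^5$ (cf.\ \cite{IT} for forms).
\begin{itemize}
\item On functions, the eigenvalues of $\Delta_S$ are the $\lambda_k$, $k\geq0$.
\item On coclosed $1$-forms, they are $\kappa_k=(k+1)(k+3)$, $k\geq1$. For $k=1$ we get the Killing forms.
\item Coclosed $2$-forms are spanned by solutions of $\star dY=i\mu Y$, with $\mu=\pm3,\pm4,\dots$
\item On trace-free symmetric $2$-tensors, $\Delta_S=\nabla^*\nabla+10$.
\end{itemize}

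On forms, write $d=d_M+d_S$, and let $\Pi_0$ be the projection onto $\ker\Delta_S=\Omega(M)\oplus\Omega(M)\wedge\vol_S$. The operator $\cK=d_S^*\Delta_S^{-1}(1-\Pi_0)$ is bounded on each $\cS^j_\delta$, and
\[
d\cK+\cK d=1-\Pi_0.
\]
Thus $d$ and $\cK$ identify the closed forms killed by $\Pi_0$ with the forms in the range of $d_S^*$, which we call \emph{vertically coexact}. These are subject to no constraint along $M$.

\subsection{Laplace-type operators}

In the collar we express tensors in the coframe $d\rho/\rho$, $dx^j/\rho$, where the $x^j$ are coordinates on $X$. A \emph{term of order $t$} is a finite sum
\[
\chi\,\rho^t\sum_j(\log\rho)^ju_j,
\]
where the $u_j$ are smooth, independent of $\rho$ in this coframe, and involve finitely many eigenvalues of $\Delta_S$. By \eqref{eq:collar}, the geometric operators considered below send such a term to the sum of a term of order $t$, a term of order $t+1$, and a remainder of any weight less than $t+2$. The induced map on terms of order $t$ is the \emph{indicial operator}. It is a constant coefficient ordinary differential operator in $\log\rho$, acting pointwise on $X$. It is bijective unless $t$ is an \emph{indicial root}.

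For $\Delta_M+m$ on $p$-forms, the indicial operator is diagonal \cite{Mazzeo}, with roots
\begin{equation}\label{eq:roots}
2\pm\sqrt{(2-p)^2+m}\quad\text{on forms tangent to $X$},\qquad
2\pm\sqrt{(3-p)^2+m}\quad\text{on multiples of $d\rho$}.
\end{equation}
It is surjective for every $t$, since we allow powers of $\log\rho$.

\begin{prop}\label{prop:Lee}
Let $j\geq3$. In each of the following cases, $\Delta_M+m:\cS^{j+2}_\delta\to\cS^j_\delta$ is invertible for $|\delta-2|<R$, and there are no indicial roots in that interval:
\begin{enumerate}
\item on functions, with $m>-4$ and $R=\sqrt{4+m}$;
\item on $1$-forms, with $m\geq0$ and $R=\sqrt{1+m}$;
\item on $2$-forms, with $m>0$ and $R=\sqrt m$;
\item on trace-free symmetric $2$-tensors, with $m=8+\lambda_k$ and $R=\sqrt{4+\lambda_k}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem C of \cite{LeeFredholm}, a self-adjoint elliptic geometric operator which is bounded below in $L^2$ norm outside a compact set is Fredholm of index zero on H\"older spaces of weight $\delta$, for $|\delta-2|$ less than its indicial radius. Its kernel is then the $L^2$ kernel. The lower bound follows from positivity in cases 1 and 3, and from Propositions F and D of \cite{LeeFredholm} in cases 2 and 4. The radius is given by \eqref{eq:roots} and by Proposition D. The $L^2$ kernels vanish by Theorem \ref{thm:known} and Assumption \ref{ass}. Sobolev embedding and interior estimates transfer the result to $\cS^j_\delta$.
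\end{proof}

The case $m=-4$ is the Breitenlohner--Freedman bound. The next lemma replaces Proposition \ref{prop:Lee} there. Lee's function was used in a similar way by Guillarmou and Qing \cite{GQ} to exclude a pole of the resolvent at the bottom of the spectrum.

\begin{lem}\label{lem:BF}
Let $j\geq3$. On functions, $\Delta_M-4$ is injective on $\cS^{j+2}_2$, and it has a bounded right inverse $\cS^j_{5/2}\to\cS^{j+2}_2$.
\end{lem}

\begin{proof}
Scale $\psi$ so that $\log\psi\geq1$, and put $q=\psi^2-|d\psi|^2\geq0$. Then
\[
(\Delta_M-4)\psi^{-t}=-(t-2)^2\psi^{-t}+t(t+1)q\,\psi^{-t-2}.
\]
Consider the positive functions $b_1=2\psi^{-2}-\psi^{-5/2}$ and $b_2=\psi^{-2}\log\psi$. The formula and its $t$-derivative give
\[
(\Delta_M-4)b_1\geq\tfrac14\psi^{-5/2},\qquad(\Delta_M-4)b_2=q\,\psi^{-4}(6\log\psi-5)\geq0.
\]
On a bounded domain the first Dirichlet eigenvalue exceeds $4$, so $\Delta_M-4$ is invertible there and obeys the maximum principle. It suffices to consider real functions. If $|\eta|\leq\psi^{-5/2}$, the Dirichlet solutions of $(\Delta_M-4)y=\eta$ on an exhaustion satisfy $|y|\leq4b_1$. A subsequence converges to a solution which is $O(\rho^2)$, and interior estimates bound it in $\cS^{j+2}_2$. If $(\Delta_M-4)y=0$ and $y=O(\rho^2)$, then for every $\varepsilon>0$ we have $|y|\leq\varepsilon b_2$ near infinity, and hence everywhere. So $y=0$.
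\end{proof}

Let $\Pi_{>\Lambda}$ be the spectral projection of $\Delta_S$ onto $(\Lambda,\infty)$.

\begin{lem}\label{lem:high}
Let $|\delta|\leq4$. For $\Lambda$ large, $\Delta:\Pi_{>\Lambda}\cS^{j+2}_\delta\to\Pi_{>\Lambda}\cS^j_\delta$ is invertible, with inverse bounded independently of $\Lambda$.
\end{lem}

\begin{proof}
On the range of $\Pi_{>\Lambda}$ we have $\Delta\geq\Lambda-C$ in $L^2$. Conjugating $\Delta$ by $e^{\pm10\,d(x,\cdot)}$, or by bounded truncations of these weights, lowers the real part of its quadratic form by at most $100$. For $\Lambda$ large, $\Delta$ is therefore injective on tensors which are square integrable after multiplication by $e^{-10\,d(x,\cdot)}$. Moreover, the $L^2$ norm of $\Delta^{-1}$ from $B_1(x)\times S^5$ to $B_1(y)\times S^5$ is at most $Ce^{-10\,d(x,y)}$. Balls of radius $R$ in $M$ have volume $O(e^{4R})$, and $\rho(x)/\rho(y)\leq Ce^{d(x,y)}$. Since $10>4+|\delta|$, the claim follows by summing over a uniformly locally finite cover by unit balls and applying interior estimates.
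\end{proof}

\section{Type IIB supergravity}\label{sec:IIB}

\subsection{Gauge fixing}

Our unknown is $u=(h,\phi,H,s)$. Here $h$ is a symmetric $2$-tensor, $\phi$ is a \emph{closed} $5$-form, $H$ is a pair of \emph{closed} $3$-forms, and $s$ is a function with values in trace-free symmetric $2\times2$ matrices. Write $H=H_0+dB$, where $H_0=\Pi_0H$ is a pair of $3$-forms on $M$ and $B=\cK H$. We associate to $u$ the configuration
\[
G=G_0+h,\qquad F=F_0+\phi+B^1\wedge H^2-H_0^1\wedge B^2,\qquad\cM=e^s.
\]
Since $H_0^1\wedge H_0^2=0$ on the five-manifold $M$, the identity $dF=H^1\wedge H^2$ holds automatically.

Following DeTurck \cite{DeTurck}, let $W=\tr_G(\nabla^{G_0}-\nabla^G)$ be the tension field of the identity map $(Z,G)\to(Z,G_0)$. We say that $u$ is in \emph{harmonic gauge} if $W=0$. Let $P=\frac12(1+i\star_{G_0})$, which is a projection on $5$-forms. Define $E=(E_1,\dots,E_4)$ by
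\begin{align*}
E_1(u)&=2\Ric_G+\mathcal{L}_WG-2T, & E_2(u)&=P(F+i\star_GF),\\
E_3(u)&=d(\cM\star_GH)+iF\wedge\epsilon H, & E_4(u)&=-\cM^{1/2}\left(\divg J-(Q\cM)_0\right)\cM^{-1/2}.
\end{align*}
The matrix $E_4(u)$ is symmetric and trace-free. The $8$-forms $E_3(u)$ are closed, because $H^1\wedge H^2\wedge H^j=0$. For $h$ small, $P$ is injective on the range of $1+i\star_G$, so $E_2(u)=0$ is equivalent to $\star_GF=iF$.

\begin{lem}\label{lem:Bianchi}
If $h$ is small and $E(u)=0$, then $(\nabla^*\nabla-\Ric)W=0$, where the operator is that of $G$.
\end{lem}

\begin{proof}
We apply $\divg-\frac12d\tr$ to $E_1(u)=0$. It suffices to show that this operator kills $T$. For a form $\alpha$ and a vector $\xi$,
\[
\divg\left(\alpha\cdot\alpha-\tfrac12\langle\alpha,\alpha\rangle G\right)(\xi)=-\langle d^*\alpha,\iota_\xi\alpha\rangle-\langle\alpha,\iota_\xi d\alpha\rangle.
\]
Use this together with the equations $E_2=E_3=E_4=0$ and the identities $\langle F,F\rangle=0$ and $\iota_\xi F\wedge dF=F\wedge\iota_\xi dF$. The three summands of $T$ then contribute, respectively,
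\[
\tfrac i2\star(F\wedge\iota_\xi dF),\qquad
-\tfrac i2\star\left(F\wedge\iota_\xi(H^1\wedge H^2)\right)-\tfrac14\tr(Q\,\partial_\xi\cM),\qquad
\tfrac14\tr(Q\,\partial_\xi\cM).
\]
These add up to zero.
\end{proof}

Fix $N=20$. We will work with the Banach spaces
\[
\cX=\cS^{N+1}_2\oplus\cS^{N}_2\oplus\cS^N_{7/4}\oplus\cS^{N+1}_{7/4},\qquad
\cY=\cS^{N-1}_{5/2}\oplus\cS^N_{5/2}\oplus\cS^{N-1}_{7/4}\oplus\cS^{N-1}_{7/4}.
\]
The space $\cX$ consists of unknowns $(h,\phi,H,s)$, so its second and third components are closed. The space $\cY$ consists of tensors of the same types as the values of $E$, so its second component is in the range of $P$ and its third is closed. Note that the first two weights of $\cY$ are larger than those of $\cX$.

\subsection{The linearized operator}

The linearization $L$ of $E$ at $u=0$ is a direct sum of an operator $L'$ on $(h,\phi)$, the operator $L''H=d\star H+iF_0\wedge\epsilon H$, and $\Delta$ on $s$. We first compute $L'$.

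Let $\tau$ and $\sigma$ be the traces of $h$ along $M$ and $S^5$. Let $h_M$ and $h_S$ be the corresponding trace-free parts, and $U$ the mixed part. In local orthonormal coframes $e^\mu$ of $M$ and $e^a$ of $S^5$, write
\[
\phi=4i\left(f\,\vol_M+V_{\mu a}\,e^a\wedge\iota_\mu\vol_M\right)+4\left(f'\,\vol_S+V'_{\mu a}\,e^\mu\wedge\iota_a\vol_S\right)+\phi^{3,2}+\phi^{2,3},
\]
where superscripts denote degrees along $M$ and $S^5$. Put
\[
\nu=f-\tfrac12\tau,\qquad\nu'=f'-\tfrac12\sigma.
\]
To first order, $F=4i\Omega+4\Omega'+\phi^{3,2}+\phi^{2,3}$, where
\[
\Omega=(1+f)\bigwedge_\mu(e^\mu+V_{\mu a}e^a),\qquad\Omega'=(1+f')\bigwedge_a(e^a+V'_{\mu a}e^\mu)
\]
have $G$-norms $1+\nu$ and $1+\nu'$. The inner products between their factors are the entries of $V+V'-U$. Self-duality says that $\star_G\Omega=\Omega'$ and $\star\phi^{3,2}=i\phi^{2,3}$. Hence, up to a constant bundle isomorphism, the linearization of $E_2$ is
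\begin{equation}\label{eq:L2}
\nu-\nu',\qquad V+V'-U,\qquad\star\phi^{3,2}-i\phi^{2,3}.
\end{equation}
To the same order $T=4(\Omega'\cdot\Omega'-\Omega\cdot\Omega)$. This equals $-4(1+2\nu)G$ along $M$ and $4(1+2\nu')G$ along $S^5$, and its mixed part is $4(V'-V)$. Since $2\Ric_G+\mathcal{L}_WG$ linearizes to $\Delta h$, the components of the linearization of $E_1$ are
\begin{equation}\label{eq:L1}
(\Delta+8)h_M,\quad(\Delta-8)h_S,\quad(\Delta+8)\tau+80\nu,\quad(\Delta-8)\sigma-80\nu',\quad\Delta U+8V-8V'.
\end{equation}

We now expand in spherical harmonics, recovering the masses of \cite{KRvN}. A closed $5$-form which decays at infinity is uniquely $\phi=4if_0\vol_M+dA$, with $f_0$ a function on $M$ and $A$ vertically coexact. The equation $Lu=\eta$ thus splits into the following \emph{blocks}, which are systems on $M$. We write $\doteq$ for equality up to a differential operator applied to $\eta$. On $2$-forms on $M$ we put $\curl=\star d$, so that $\curl^2=-d^*d$.

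\medskip
\noindent\emph{Block 0: trace-free parts and the axion--dilaton.} For $h_M$ we get $\Delta_M+8+\lambda_k$. For $h_S$ and $s$ we get scalar operators $\Delta_M+m$ with $m\geq0$.

\medskip
\noindent\emph{Block $1_k$: scalar harmonics.} For $k=0$ the unknowns are $\tau,\sigma,f_0$. We have $\nu'=-\sigma/2$, and the system is equivalent to
\[
(\Delta_M+32)\sigma\doteq0,\qquad\nu\doteq-\tfrac12\sigma,\qquad(\Delta_M+8)\tau\doteq-80\nu.
\]
For $k\geq1$, let $\Delta_SY=\lambda Y$ with $\lambda=\lambda_k$, and put $D=\Delta_M+\lambda$. Take traces $\tau Y$ and $\sigma Y$, and
\[
U=c\otimes dY,\qquad A=4iY\star v+4a\star dY,
\]
where $a$ is a function and $c,v$ are $1$-forms on $M$. Then $V=v\otimes dY$ and $V'=da\otimes dY$. Dropping the factor $Y$, we have $\nu=-d^*v-\tau/2$ and $\nu'=-\lambda a-\sigma/2$. Equations \eqref{eq:L2} and \eqref{eq:L1} are equivalent to
\begin{equation}\label{eq:tri}
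\begin{gathered}
(D-8)\sigma\doteq80\nu,\qquad\lambda a\doteq-\nu-\tfrac12\sigma,\qquad(D+8)\tau\doteq-80\nu,\\
(D+8)c\doteq16\,da,\qquad v\doteq c-da.
\end{gathered}
\end{equation}
Regard $\nu$ as an independent unknown. Then \eqref{eq:tri} determines $\sigma,a,\tau,c,v$ in turn from $\nu$, and it implies
\[
(D+8)v\doteq-d(D-8)a\doteq\lambda^{-1}d(D+32)\nu.
\]
It follows that
\[
\lambda(D+8)\left(\nu+d^*v+\tfrac12\tau\right)\doteq\left(\lambda(D-32)+\Delta_M(D+32)\right)\nu.
\]
Factor the operator on the right. On any space where $D+8$ is injective, the block is equivalent to \eqref{eq:tri} together with
\begin{equation}\label{eq:nu}
\left(\Delta_M+k(k-4)\right)\left(\Delta_M+(k+4)(k+8)\right)\nu\doteq0.
\end{equation}

\medskip
\noindent\emph{Block $2_k$: coclosed $1$-forms.} Let $Y$ be coclosed, with eigenvalue $\kappa=\kappa_k$. Take
\[
U=c\otimes Y,\qquad A=4i\,b\wedge Y+4\kappa^{-1}a\wedge\star dY,
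\]
where $a,c$ are $1$-forms and $b$ is a $3$-form on $M$. Then $V=\star db\otimes Y$ and $V'=-a\otimes Y$. From \eqref{eq:L2} we get $\kappa\star b\doteq-da$ and $\kappa c\doteq-(d^*d+\kappa)a$, which eliminate $b$ and $c$. The last entry of \eqref{eq:L1} becomes
\[
\left((\Delta_M+\kappa)(d^*d+\kappa)+8d^*d-8\kappa\right)a\doteq0.
\]
Apply $d^*$, and put $y=d^*a$. We obtain
\begin{equation}\label{eq:vector}
\begin{gathered}
(\Delta_M+\kappa-8)y\doteq0,\\
(\Delta_M+k^2-1)\left(\Delta_M+(k+3)(k+5)\right)a\doteq(\Delta_M+\kappa+8)\,dy.
\end{gathered}
\end{equation}
Conversely, if $y$ and $a$ solve \eqref{eq:vector}, then the fourth order operator in \eqref{eq:vector} kills the function $d^*a-y$. So the block is equivalent to \eqref{eq:vector} wherever that operator is injective on functions.

\medskip
\noindent\emph{Block $3_\mu$: coclosed $2$-forms.} Let $\star dY=i\mu Y$ and $A=a\wedge Y$, where $a$ is a $2$-form on $M$. The only equation is $(\curl+\mu)a\doteq0$.

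\medskip
\noindent\emph{Block 4: the $3$-forms.} On the two eigenspaces of $\epsilon$ we have $L''H=d\star H\mp F_0\wedge H$. This is a closed $8$-form, so it is determined by its images under $\Pi_0$ and $\cK$. Computing these gives the following operators, up to nonzero constants and Hodge stars.
\begin{center}
\begin{tabular}{lll}
\hline
unknown & harmonic $Y$ & operator on $a$\\
\hline
$H_0=\star a$ & constant & $\curl\pm4$\\
$B=Ya$, $a$ a $2$-form & function, $k\geq1$ & $(\curl\mp k)(\curl\pm(k+4))$\\
$B=a\wedge Y$, $a$ a $1$-form & coclosed $1$-form & $d^*d+\kappa_k$\\
$B=aY$, $a$ a function & coclosed $2$-form & $\Delta_M+\mu(\mu\mp4)$\\
\hline
\end{tabular}
\end{center}
In the first row the equation is $d\star H_0\pm4H_0=\eta$ with $\eta$ closed, so every solution is closed.

\medskip
The operators which are not of Laplace type divide ones which are. Indeed, for $m\neq0$,
\begin{equation}\label{eq:factor}
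(\curl+m)\left(m-\curl+m^{-1}dd^*\right)=\Delta_M+m^2,\qquad
(d^*d+m)\left(1+m^{-1}dd^*\right)=\Delta_M+m,
\end{equation}
and in both products the factors commute.

\begin{prop}\label{prop:inverse}
The operator $L$ is injective on $\cX$, and there is a bounded operator $\mathcal{G}:\cY\to\cX$ with $L\mathcal{G}=1$.
\end{prop}

\begin{proof}
Since $L$ is $SO(6)$-equivariant, we may treat high and low modes separately.

\emph{High modes.} Let $L_0u=(\Delta h,2P\phi,d\star H,\Delta s)$. Consider it between spaces with the differentiability orders and the constraints of $\cX$ and $\cY$, but with a single weight $\delta\in\{7/4,2,5/2\}$. By Lemma \ref{lem:high}, it is invertible on the range of $\Pi_{>\Lambda}$, uniformly in $\Lambda$. Indeed, closed forms with $P\phi=0$ or $d\star H=0$ are harmonic. The equation $2P\phi=\eta$ is solved by $\phi=dd^*\Delta^{-1}\eta$, because $\star\,dd^*=d^*d\,\star$. For $\eta$ closed, the equation $d\star H=\eta$ is solved by $H=-d\Delta^{-1}\star\eta$.

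The difference $L-L_0$ is algebraic, and it remains bounded if each differentiability order in its domain is lowered by one. On the range of $\Pi_{>\Lambda}$ we have $\|\cdot\|_{\cS^{j-1}_\delta}\leq C\Lambda^{-1/2}\|\cdot\|_{\cS^j_\delta}$. So $L$ is invertible there, for all three weights, once $\Lambda$ is large. Applying this to each of the three summands of $L$ proves the proposition for high modes.

\emph{Low modes.} Finitely many blocks remain. By \eqref{eq:tri}--\eqref{eq:factor}, each is solved by applying differential operators and inverting operators $\Delta_M+m$. With one exception, these are covered by Proposition \ref{prop:Lee} with $R\geq1$, so they are invertible for every weight in $(1,3)$. The exception is the first factor in \eqref{eq:nu} for $k=2$, which is $\Delta_M-4$. In that block, we first invert the second factor at weight $5/2$. Lemma \ref{lem:BF} then gives $\nu$ at weight $2$, and we solve \eqref{eq:tri} at weight $2$. The same steps prove injectivity.

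This procedure loses fewer than ten derivatives. We recover them from $L_0u=\eta-(L-L_0)u$ by interior estimates, since $\Delta$ is elliptic and the systems $(d,d^*P)$ and $(d,d^*)$ are overdetermined elliptic.
\end{proof}

\subsection{Approximate solutions}

We regard $L'$ as an operator on $(h,f_0,A)$ and $L''$ as an operator on $B$, with $A$ and $B$ vertically coexact. Let $I'$ and $I''$ be their indicial operators.

\begin{lem}\label{lem:indicial}
\leavevmode
\begin{enumerate}
\item $I'$ is surjective on terms of order $1$ and on terms of order $2$.
\item At order $1$, the kernel of $I'$ lies in Blocks $1_1$, $1_3$ and $2_1$. In Block $1_3$ it is parametrized by $\sigma=\rho\,\alpha_3$, with $\alpha_3$ any function on $X$. In Block $2_1$ it is parametrized by $c=\theta$, with $\theta$ any $1$-form on $X$.
\item At order $2$, the kernel of $I'$ lies in Block $1_2$. It is parametrized by $\sigma=10\nu=\rho^2(\alpha_2\log\rho+\alpha_2')$, with $\alpha_2,\alpha_2'$ any functions on $X$.
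\item At order $1$, the kernel of $I''$ is parametrized by $B^1=\rho^{-1}\omega+\rho\beta$. Here $\omega$ is any $2$-form on $X$ with values in the harmonics of degree one, and $\beta$ is any function on $X$ with values in the coclosed $2$-forms with $\mu=\pm3$.
\end{enumerate}
\end{lem}

Recall that a $p$-form on $X$ has norm $O(\rho^p)$, so $\theta$ and $\rho^{-1}\omega$ do have order $1$.

\begin{proof}
The reductions of the previous subsection hold for indicial operators. The scalar operators whose injectivity they require have no roots in $(0,4)$, and every operator to be inverted is surjective on terms. This proves 1.

For the kernels we use \eqref{eq:roots}. The first factor in \eqref{eq:nu} has roots $k$ and $4-k$, and the second has none in $(0,4)$. For $k\geq2$, the operators in \eqref{eq:tri} have no roots in $(0,4)$ either. So $\nu$ determines the other unknowns, with $\sigma=10\nu$ for $k=2$ and $\sigma=5\nu$ for $k=3$. In \eqref{eq:vector} we get $y=0$, and the only root in $(0,2]$ is the simple root $1$, for $k=1$ and $a$ tangent to $X$. In that case $c=-a$. Blocks $0$, $1_0$ and $3_\mu$ have no roots in $(0,4)$. This proves 2 and 3.

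In Block 4, the number $1$ is a root only for $\curl\mp1$ and for $\mu=\pm3$, and it is simple. At the indicial level, $\curl$ acts on $\rho^{-1}\omega$ as the Hodge star of $g_0$, up to a fixed sign. Hence one eigenspace of $\epsilon$ contributes the self-dual forms $\omega$ and one sign of $\mu$, and the other contributes the anti-self-dual forms and the opposite sign. The eigenvectors of $\epsilon$ are $(1,\pm i)$, so 4 follows by taking first components.
\end{proof}

\begin{defn}\label{def:regular}
An unknown $u$ is \emph{regular} if $u=u_0+u_1+u_2+w$, with $w\in\cX$ and
\[
u_0=(0,0,0,\chi s_0),\quad u_1=(h_1,4if_1\vol_M+dA_1,dB_1,s_1),\quad u_2=(h_2,4if_2\vol_M+dA_2,0,0).
\]
Here $s_0$ is a smooth function on $X$, the entries with subscript $t=1,2$ are terms of order $t$, and the potentials are vertically coexact. We also require that $u_1$ have no component in Block $1_1$.

The \emph{boundary value} of $u$ is $\gamma=(\alpha_2,\alpha_3,\theta,\beta,\omega,s_0)$, where:
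\begin{itemize}
\item $\alpha_2$ is the coefficient of $\rho^2\log\rho$ in the degree two part of the trace of $h_2$ along $S^5$;
\item $\alpha_3$ is the coefficient of $\rho$ in the degree three part of the trace of $h_1$ along $S^5$;
\item $\theta$ is the log-free mixed part of $h_1$ which is tangent to $X$ and Killing along $S^5$;
\item $\rho\beta$ and $\rho^{-1}\omega$ are the log-free parts of $(e^{s_0/2}B_1)^1$ of the types described in Lemma \ref{lem:indicial}.
\end{itemize}
\end{defn}

\begin{rem}
The condition on Block $1_1$ removes a residual gauge freedom. If $Y$ has degree one and $(\Delta_M-3)y=0$, then the vector field $y\nabla Y$ preserves the linearized harmonic gauge.
\end{rem}

From now on $\|\gamma\|$ denotes the $C^{N'}$ norm, for a fixed large $N'$, and it is assumed small.

\begin{prop}\label{prop:approx}
For each smooth $\gamma$ there is a regular $u_\gamma=u_0+u_1+u_2$ with boundary value $\gamma$, depending holomorphically on $\gamma$, such that $\|E(u_\gamma)\|_\cY\leq C\|\gamma\|$. Moreover, $\mathcal{N}_\gamma(w)=E(u_\gamma+w)-Lw$ is a holomorphic map from a fixed ball in $\cX$ to $\cY$, and
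\begin{equation}\label{eq:Lip}
\|d\mathcal{N}_\gamma(w)\|_{\cX\to\cY}\leq C\left(\|\gamma\|+\|w\|_\cX\right).
\end{equation}
\end{prop}

\begin{proof}
Near $X$, the form $ds_0$ has order $1$ and $\Delta s_0=O(\rho^2)$. Also $e^{s_0/2}\epsilon\,e^{s_0/2}=\epsilon$. Hence $E(u_0+u_1+u_2)$ has no term of order $0$, and its term of order $1$ vanishes if and only if
\begin{equation}\label{eq:order1}
I'(h_1,f_1,A_1)=0,\qquad I''(e^{s_0/2}B_1)=0,\qquad s_1=0.
\end{equation}
For the last condition we used that $1$ is not an indicial root of $\Delta$ on functions. By Lemma \ref{lem:indicial}, exactly one solution $u_1$ of \eqref{eq:order1} has the prescribed coefficients and no component in Block $1_1$.

The term of order $2$ in $(E_1,E_2)$ is $I'(h_2,f_2,A_2)$ plus a term determined by $u_0$ and $u_1$. The latter involves finitely many harmonics, because products of spherical harmonics do. We cancel it using a fixed linear right inverse of $I'$, and add an element of $\ker I'$ so that the coefficient $\alpha_2$ has the prescribed value.

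What remains of $(E_1,E_2)$ has every weight less than $3$, and what remains of $(E_3,E_4)$ has every weight less than $2$. The coefficients of $u_\gamma$ are holomorphic functions of finitely many derivatives of $\gamma$, and they vanish for $\gamma=0$. This gives the bound on $E(u_\gamma)$. It also shows that $s$ is $O(\|\gamma\|)$ in $\cS^{N+1}_0$, and that $h,\phi,H,ds$ are $O(\|\gamma\|)$ in $\cS^{N+1}_{3/4}$.

Now let $\dot w\in\cX$. Each summand of $d\mathcal{N}_\gamma(w)\dot w$ is the product of a coefficient of size $O(\|\gamma\|+\|w\|)$ and a factor linear in $\dot w$, of weight at least $7/4$. For $E_3$ and $E_4$ it is enough that the coefficient have weight $0$. In $E_1$ and $E_2$, the field $s$ occurs only in expressions quadratic in $(H,ds)$. So there each coefficient contains a factor $h$, $\phi$, $H$, $B$ or $ds$, or a derivative or projection of one, and has weight $3/4$. Since $7/4+3/4=5/2$, the multiplication property of the spaces $\cS^j_\delta$ gives \eqref{eq:Lip} and holomorphy.
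\end{proof}

The approximate solution is forced on us, up to $\cX$.

\begin{lem}\label{lem:forced}
Let $u$ be regular, with small boundary value $\gamma$. If $E(u)=0$, then $u-u_\gamma\in\cX$.
\end{lem}

\begin{proof}
The remainder $w$ contributes $O(\rho^{7/4})$ to $E(u)$. So \eqref{eq:order1} holds, and $u$ has the same $u_0$ and $u_1$ as $u_\gamma$. Let $z$ be the difference of their terms of order $2$, and let $w'$ be the $(h,\phi)$ part of $w$. The count of weights in the previous proof shows that $L'(z+w')$ has weight $5/2$.

Since $w'$ has weight $2$, the term $I'z$ contains no logarithms. Hence $z'=(\rho\partial_\rho-2)z$ lies in $\ker I'$. By Lemma \ref{lem:indicial}, $z'$ lies in Block $1_2$ and has $\sigma=10\nu=\rho^2(\zeta\log\rho+\zeta')$. As $u$ and $u_\gamma$ have the same coefficient $\alpha_2$, we have $\zeta'=0$.

It remains to show that $\zeta=0$. Let $y=(\Delta_M+60)\nu$, where $\nu$ is now computed from the component of $z+w'$ in Block $1_2$. Then
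\[
y=\tfrac{16}{5}\,\zeta\,\rho^2(\log\rho)^2+O(\rho^2|\log\rho|),\qquad(\Delta_M-4)y=O(\rho^{5/2}),
\]
the second relation by \eqref{eq:nu}. For $\varphi\in C^\infty(X)$, put $\bar y(\rho)=\rho^{-2}\int_Xy\,\varphi\,\vol_{g_0}$. Using \eqref{eq:collar} and integrating by parts on $X$, we find $(\rho\partial_\rho)^2\bar y=O(\rho^{1/2})$. Thus $\bar y=O(|\log\rho|)$, and $\int_X\zeta\varphi\,\vol_{g_0}=0$ for every $\varphi$. So $z'=0$. This means that $z$ contains no logarithms, and therefore defines an element of $\cX$.
\end{proof}

\subsection{A boundary value problem}

We can now solve the problem
\begin{equation}\label{eq:bvp}
\begin{cases}
u\text{ satisfies \eqref{eq:IIB}},\\
W=0,\\
u\text{ is regular, with boundary value }\gamma.
\end{cases}
\end{equation}
Any solution satisfies $E(u)=0$. The converse holds near $u_\gamma$.

\begin{prop}\label{prop:gauge}
If $\gamma$ and $w\in\cX$ are small and $E(u_\gamma+w)=0$, then $u_\gamma+w$ solves \eqref{eq:bvp}.
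\end{prop}

\begin{proof}
We have to show that $W=0$. Write $\mathcal{P}_G=\nabla^*\nabla-\Ric$, so that $\mathcal{P}_GW=0$ by Lemma \ref{lem:Bianchi}. The operator $\mathcal{P}_{G_0}$ is $\Delta+8$ on vectors tangent to $M$, and $\Delta-8$ on vectors tangent to $S^5$. Let $\Pi$ be the projection onto the vector fields $y\nabla Y$ with $Y$ of degree one. On the range of $\Pi$, we have $\mathcal{P}_{G_0}=\Delta_M-3$. On every other mode it is $\Delta_M+m$, with $m\geq0$ on functions or $m\geq8$ on $1$-forms. By Proposition \ref{prop:Lee} and the argument used above for high modes, $\mathcal{P}_{G_0}$ is invertible at weight $3/2$, and it is also invertible on $\ker\Pi$ at weight $3/4$.

A priori $W$ has weight $3/4$. The term $h_1$ of $u_\gamma$ lies in Blocks $1_3$ and $2_1$, so it does not contribute linearly to $\Pi W$. All the other contributions have weight $3/2$, and hence so does $\Pi W$. Next,
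\[
\mathcal{P}_{G_0}W=(\mathcal{P}_{G_0}-\mathcal{P}_G)W
\]
has weight $3/4+3/4$. By invertibility on $\ker\Pi$ at both weights, $(1-\Pi)W$ has weight $3/2$ as well. At that weight, $\mathcal{P}_G$ is a small perturbation of an invertible operator. Therefore $W=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(M^5,g)$ satisfy Assumption \ref{ass}. There are $\varepsilon,r,C>0$ such that the following hold for every smooth $\gamma$ with $\|\gamma\|<\varepsilon$.
\begin{enumerate}
\item Every solution of \eqref{eq:bvp} has the form $u_\gamma+w$ with $w\in\cX$.
\item There is exactly one solution with $\|w\|_\cX\leq r$.
\item This solution is smooth on $M\times S^5$, it satisfies $\|w\|_\cX\leq C\|\gamma\|$, and it depends holomorphically on $\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim is Lemma \ref{lem:forced}. By Proposition \ref{prop:gauge}, for small $w$ the problem is equivalent to $Lw+\mathcal{N}_\gamma(w)=0$. Since $L$ is injective on $\cX$, this is in turn equivalent to
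\[
w=-\mathcal{G}\,\mathcal{N}_\gamma(w).
\]
By \eqref{eq:Lip}, for $r$ and $\varepsilon$ small the right hand side is $\frac12$-Lipschitz on the ball of radius $r$ in $\cX$. Its value at $w=0$ is $O(\|\gamma\|)$, so it preserves that ball after we decrease $\varepsilon$. It therefore has a unique fixed point there, of norm $O(\|\gamma\|)$. The Picard iterates are holomorphic in $\gamma$ and converge uniformly, so their limit is holomorphic.

Finally, in harmonic gauge \eqref{eq:IIB} is a second order elliptic system for $G$ and $s$, coupled to first order overdetermined elliptic systems for $F$ and $H$. Interior regularity gives smoothness.
\end{proof}

\begin{rem}
In particular, the expansion of the solution in powers of the sources, which is the tree-level perturbation series of the ten-dimensional theory, has a positive radius of convergence.
\end{rem}

We conclude by checking Assumption \ref{ass} near $AdS_5\times S^5$.

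\begin{cor}
The conclusions of Theorem \ref{thm:main} hold whenever $g$ has negative sectional curvature and $[g_0]$ has nonnegative Yamabe invariant. In particular, let $[g_0]$ be a smooth conformal class on $S^4$ sufficiently close to the round one. Then, for every sufficiently small $\gamma$, there is a smooth solution of \eqref{eq:IIB} on $\mathbb{B}^5\times S^5$ with conformal infinity $[g_0]$ and boundary value $\gamma$.
\end{cor}

\begin{proof}
In negative curvature, Koiso's Bochner formula shows that $\Delta_M+8$ is positive on trace-free symmetric $2$-tensors (cf.\ \cite[\S12.H]{Besse} and the proof of Theorem A in \cite{LeeFredholm}). Since $\lambda_k\geq0$, the metric $g$ is nondegenerate. By \cite{GL,LeeFredholm}, a conformal class close to the round one is the conformal infinity of a Poincar\'e--Einstein metric on the ball which is $C^2$ close to the hyperbolic metric. This metric has negative curvature, and the class has positive Yamabe invariant.
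\end{proof}

\end{document}
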